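\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Frob}{Frob}
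\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{A counting proof of modularity for Eisenstein congruences in prime-power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p\geq 5$ and a prime $N$ with $p\mid N-1$. Lang, M\"uller and Palvannan identified the weight-$2$ Eisenstein Hecke algebras of levels $\Gamma_1(N)$, $\Gamma_0(N^2)$ and $\Gamma_1(N^2)$ with finite-flat pseudodeformation rings and computed their ranks. We give a short proof that treats these levels together, by comparing an upper bound for the deformation ring modulo $p$ with a lower bound for the number of eigenforms. No freeness theorem is used, and the theorem of Wake and Wang-Erickson at level $\Gamma_0(N)$ is reproved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p\geq 5$ and a prime $N$ with $p\mid N-1$, and write $p^s$ for the $p$-part of $N-1$. Mazur's Hecke algebra $\TT_{\Gamma_0(N)}$ records the congruences modulo $p$ between cusp forms and the Eisenstein series of weight $2$ and level $\Gamma_0(N)$ \cite{Mazur}. Its $\Z_p$-rank $r$ has been studied through modularity theorems \cite{CE,WWE}, and also through modular forms of levels $\Gamma_1(N)$ and $\Gamma_0(N^2)$ \cite{Lecouturier,LMPa}. Lang, M\"uller and Palvannan \cite{LMP} recently proved modularity theorems at these deeper levels. The aim of this paper is to give a simpler proof of their results.

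Let $\Gamma$ be one of the four groups in the following table, which also defines an integer $n_\Gamma$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\Gamma & \Gamma_0(N) & \Gamma_1(N) & \Gamma_0(N^2) & \Gamma_1(N^2)\\
\hline
n_\Gamma & 1 & p^s & (p^s+1)/2 & p^s(p^s+1)/2\\
\hline
\end{array}
\]
Attached to $\Gamma$ are an Eisenstein Hecke algebra $\TT_\Gamma$, a ring $R_\Gamma$ that classifies finite-flat pseudodeformations of $1\oplus\omega$ of level $\Gamma$, and a surjection $\Phi_\Gamma\colon R_\Gamma\to\TT_\Gamma$. Here $\omega$ is the cyclotomic character modulo $p$. The definitions are those of \cite{LMP} and are recalled in Sections~\ref{sec:hecke} and~\ref{sec:def}.

\begin{theoremA}\label{thmA}
For each of the four groups $\Gamma$, the map $\Phi_\Gamma\colon R_\Gamma\to\TT_\Gamma$ is an isomorphism, and $\rk_{\Z_p}\TT_\Gamma=n_\Gamma r$.
\end{theoremA}

The case $\Gamma_0(N)$ is due to Wake and Wang-Erickson \cite[Corollary 7.1.3]{WWE}. The other cases contain the three main theorems of \cite{LMP}: the statement for $\Gamma_0(N^2)$, the statement for $\Gamma_1(N^2)$, and the equivalence of the statements for $\Gamma_0(N^2)$ and $\Gamma_1(N)$.

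The existing proofs have three parts. The first is the case $\Gamma_0(N)$, which rests on computations in flat Galois cohomology and on the numerical criterion. The second is a freeness theorem. In \cite{LMP} this is the theorem of Lang, Pollack and Wake \cite{LPW}, which uses the block theory of $\mathrm{PGL}_2(\F_N)$. One can use instead freeness over the diamond operators at level $\Gamma_1(N)$. This was observed by Lecouturier, Wake and Wang-Erickson (unpublished; see the closing remark of \cite{LMP}) and is proved for squarefree levels by Hsu, Pozzi and Wang-Erickson \cite{HPWE}. The third part transfers information between the levels. It requires the exact structure of an inertial pseudodeformation ring and a classification of the local components at $N$ of the relevant newforms of level $N^2$.

We prove the first part directly, in about a page, and replace the other two by a pair of inequalities.

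\begin{propositionA}\label{propB}
We have $\rk_{\Z_p}\TT_\Gamma\geq n_\Gamma r$.
\end{propositionA}

\begin{propositionA}\label{propC}
We have $\dim_{\F_p}R_\Gamma/pR_\Gamma\leq n_\Gamma r$.
\end{propositionA}

Theorem~\ref{thmA} follows at once. The advantage of inequalities is that nothing has to be classified. For Proposition~\ref{propB} it is enough to exhibit eigenforms. A character of $p$-power order is trivial modulo a prime above $p$, so one long exact sequence in the cohomology of $\Gamma_0(N)$ gives at least $r$ eigenforms of level $N$ for each such Nebentypus, and we twist them. For Proposition~\ref{propC} it is enough to exhibit relations modulo $p$. The passage from level $\Gamma_0(N)$ to the other levels needs only two, and both come from the conjugacy of a tame inertia element with its $N$-th power.

Freeness is now a consequence. Let $\Delta$ be the largest quotient of $(\Z/N\Z)^\times$ of $p$-power order, and let $\Z_p[\Delta]^+\subset\Z_p[\Delta]$ be the invariants of $[\delta]\mapsto[\delta^{-1}]$.

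\begin{corollaryA}\label{corD}
The algebra $\TT_{\Gamma_1(N)}$ is free of rank $r$ over $\Z_p[\Delta]$, acting by diamond operators. The algebra $\TT_{\Gamma_0(N^2)}$ is free of rank $r$ over $\Z_p[\Delta]^+$, acting by traces of inertia at $N$.
\end{corollaryA}

Several of the ideas are borrowed. Twisting between the levels comes from \cite{LMP}, and the polynomial relation on inertia comes from \cite{LW,LMP}. Hsu, Wake and Wang-Erickson \cite{HWWE} proved a modularity theorem by rank bounds in another Eisenstein setting. Lemma~\ref{lem:count} is a counting version of Carayol's lemma on changing the Nebentypus \cite{Carayol}, and the number it bounds is known exactly from the freeness results above. Section~\ref{sec:prime} condenses the strategy of \cite{CE,WWE}, which compares reducible deformations with Mazur's Eisenstein congruence. It uses matrix coordinates in the manner of \cite{Wiles,BC}, and the observation, made in \cite{LW}, that the numerical criterion can be avoided for a monogenic ring.

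Besides the results needed to construct $\Phi_\Gamma$, we quote only classical facts: the basic theory of newforms and Eisenstein series, the Eichler--Shimura isomorphism, the modularity of one theta series, and the theorems of Raynaud, Herbrand and Kronecker--Weber.

\subsection{Leitfaden}
Sections~\ref{sec:hecke} and~\ref{sec:def} set up the two rings and the map between them. Section~\ref{sec:prime} treats level $\Gamma_0(N)$. Section~\ref{sec:boot} proves the two inequalities and deduces Theorem~\ref{thmA} and Corollary~\ref{corD}.

\subsection{Notation}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Fix a complex conjugation $\iota\in G$ and, for each prime $\ell$, a map $G_{\Q_\ell}\to G$. We write $I_\ell\subset G_{\Q_\ell}$ for inertia, $\Frob_\ell$ for an arithmetic Frobenius element, and $\varepsilon$ for the $p$-adic cyclotomic character. We regard $\Delta$ as a quotient of $G$ through $\Q(\zeta_N)$. Its characters form a group $\hat\Delta$ of order $p^s$, and we view them both as Galois characters and as even Dirichlet characters modulo $N$.

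Let $\tau$ be a topological generator of a Sylow pro-$p$ subgroup of $I_N$. This subgroup maps isomorphically onto the maximal pro-$p$ quotient $\Z_p(1)$ of $I_N$. In particular, the image $\delta$ of $\tau$ generates $\Delta$. Since Sylow subgroups are conjugate, some Frobenius element normalizes this one. Hence
\begin{equation}\label{eq:tau}
\tau\text{ is conjugate to }\tau^N\text{ in }G_{\Q_N}.
\end{equation}

Fix an isomorphism $\overline{\Q}_p\cong\mathbb{C}$. Let $\OO$ be the ring of integers of a finite extension of $\Q_p$ over which all characters, eigenforms and Galois representations below are defined. It has uniformizer $\varpi$ and residue field $k$. We write $M_2(\Gamma)$ for the weight-$2$ modular forms with $q$-expansion in $\Z_p[[q]]$. We write $M_2(M,\chi)\supset S_2(M,\chi)$ for the modular forms and cusp forms over $\overline{\Q}_p$ of level $M$ and Nebentypus $\chi$. The Hecke operator at $N$ is denoted $U_N$.

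\section{Hecke algebras}\label{sec:hecke}

This section collects standard facts on eigenforms and defines $\TT_\Gamma$.

\subsection{Eigenforms of level $N$}\label{subsec:levelN}
Let $\chi\in\hat\Delta$. There are no nonzero forms of weight $2$ and level $1$. So $M_2(N,\chi)$ has a basis of normalized newforms and Eisenstein series, and these are distinguished by their $T_\ell$-eigenvalues for $\ell\neq N$. The Eisenstein series are as follows \cite[Theorem 4.6.2]{DS}. For $\chi=1$ there is one,
\[
E_{2,N}=\tfrac{N-1}{24}+q+\cdots,
\]
with eigenvalues $1+\ell$. For $\chi\neq1$ there are two, with eigenvalues $1+\ell\chi(\ell)$ and $\chi(\ell)+\ell$. All of these eigenvalues are congruent to $1+\ell$ modulo $\varpi$.

The $U_N$-eigenvalue of an Eisenstein series above is $1$ or $N$. That of a newform is an algebraic integer $a_N$ with $a_N\overline{a_N}\in\{1,N\}$ \cite[Theorem 4.6.17]{Miyake}. Thus every eigenvalue of $U_N$ on $M_2(N,\chi)$ is a $p$-adic unit.

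\subsection{Hecke algebras}

\begin{definition}
Consider the $\Z_p$-algebra of endomorphisms of $M_2(\Gamma)$ generated by the $T_\ell$ for primes $\ell\neq N$, the diamond operators $\langle d\rangle$ and, in level $N^2$, the operator $U_N$. Let $\TT_\Gamma$ be its completion at the maximal ideal generated by $p$, the $T_\ell-\ell-1$, the $\langle d\rangle-1$ and, in level $N^2$, the operator $U_N$. Let $\FF_\Gamma$ be the set of $\Z_p$-algebra homomorphisms $\TT_\Gamma\to\OO$.
\end{definition}

The ring $\TT_\Gamma$ is a direct factor of the algebra being completed, so it is finite and free over $\Z_p$. We think of $f\in\FF_\Gamma$ as an eigenform, with eigenvalues $a_\ell(f)$ and Nebentypus $\chi_f$. Since $\chi_f\equiv1\bmod\varpi$, it has $p$-power order and lies in $\hat\Delta$.

\begin{lemma}\label{lem:reduced}
In level $N^2$ we have $U_N=0$ in $\TT_\Gamma$. In every level $\TT_\Gamma$ is reduced, so it embeds in $\prod_{f\in\FF_\Gamma}\OO$ and has rank $\#\FF_\Gamma$.
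\end{lemma}

\begin{proof}
Let $\chi\in\hat\Delta$ and $f\in M_2(N^2,\chi)$. Then $f(z/N)$ is modular with character $\chi$ for the matrices of $\Gamma_0(N)$ that are diagonal modulo $N$. Up to a scalar, its trace to $\Gamma_0(N)$ is $U_Nf=\frac1N\sum_{j\bmod N}f(\frac{z+j}{N})$. Hence $U_Nf\in M_2(N,\chi)$.

Now let $V$ be the summand of $M_2(\Gamma)\otimes\overline{\Q}_p$ cut out by $\TT_\Gamma$, in level $N^2$. It follows that $U_NV\subset V\cap\bigoplus_{\chi\in\hat\Delta}M_2(N,\chi)$. An eigenvalue of $U_N$ on this intersection would be a nonunit by the definition of $\TT_\Gamma$ and a unit by Section~\ref{subsec:levelN}. So $U_NV=0$. The other generators of $\TT_\Gamma$ are commuting semisimple operators, which gives the second assertion.
\end{proof}

\subsection{Galois representations}\label{subsec:galois}
Each $f\in\FF_\Gamma$ has an associated representation $\rho_f\colon G\to\GL_2(\OO)$ with the following properties.
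\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{Ga} We have $\det\rho_f=\chi_f\varepsilon$, and $\tr\rho_f(\Frob_\ell)=a_\ell(f)$ for $\ell\nmid Np$.
\item\label{Gb} The representation $\rho_f$ is finite flat at $p$. Since $a_p(f)$ is a unit, $\tr\rho_f=\lambda+\lambda^{-1}\chi_f\varepsilon$ on $G_{\Q_p}$, where $\lambda$ is unramified and $\alpha=\lambda(\Frob_p)$ satisfies $a_p(f)=\alpha+p\chi_f(p)\alpha^{-1}$.
\item\label{Gc} If $f$ has level $N$, then $\tr\rho_f=1+\chi_f$ on $I_N$.
\end{enumerate}
For cusp forms see \cite[Theorem 3.1]{DDT}. An Eisenstein series has eigenvalues $\chi_1(\ell)+\ell\chi_2(\ell)$ for characters $\chi_i$ of $N$-power conductor, one of which is trivial in level $N$. In that case $\rho_f=\chi_1\oplus\chi_2\varepsilon$, and the properties are clear.

\section{Deformation rings}\label{sec:def}

We now define $R_\Gamma$ and $\Phi_\Gamma$. Pseudorepresentations are continuous, $2$-dimensional, and taken in the sense of \cite{Chenevier}. As $p$ is odd, a pseudorepresentation $D$ is determined by its trace $t$, and $2\det D(g)=t(g)^2-t(g^2)$.

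A finite $\Z_p[G_{\Q_p}]$-module is \emph{finite flat} if it is the generic fiber of a finite flat group scheme over $\Z_p$. This property passes to subquotients and direct sums. By Raynaud \cite[\S3.3]{Raynaud}, the group scheme is unique because $p>2$, and exact sequences of such modules extend to exact sequences of group schemes. The modules $1$ and $\omega$ correspond to $\Z/p\Z$ and $\mu_p$. So a finite flat module whose composition factors are all trivial is unramified. By Cartier duality, one whose composition factors are all $\omega$ is the twist by $\varepsilon$ of an unramified module.

Let $(A,\m_A)$ be a complete noetherian local $\Z_p$-algebra with residue field $\F_p$. A \emph{Cayley--Hamilton representation} inducing $D\colon G\to A$ consists of a module-finite $A$-algebra $\EE$, a continuous homomorphism $\rho\colon G\to\EE^\times$, and a pseudorepresentation of $\EE$ that pulls back to $D$ and satisfies the Cayley--Hamilton identity. Its trace $t\colon\EE\to A$ is linear and central, and the polarized identity reads
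\begin{equation}\label{eq:CH}
yz+zy-t(y)z-t(z)y+t(y)t(z)-t(yz)=0\qquad(y,z\in\EE).
\end{equation}
Following \cite[Definitions 2.5.4, 5.2.1]{WWE19}, we call $D$ \emph{finite flat} if $\EE$ can be chosen so that every $\EE/\m_A^n\EE$ is finite flat, with $G_{\Q_p}$ acting by left multiplication. By the Artin--Rees lemma, every finite subquotient of the $A[G]$-module $\EE$ is then finite flat.

There is a universal finite-flat pseudodeformation $D\colon G\to R$ of $1\oplus\omega$, and $R$ is a complete noetherian local ring \cite[\S5.2]{WWE19}. We keep the letters $D$ and $t$ for its image in any quotient of $R$.

\begin{definition}
Set $R_{\Gamma_1(N^2)}=R$. The other three rings are the largest quotients of $R$ on which the following conditions hold:
\begin{itemize}[leftmargin=*]
\item for $R_{\Gamma_0(N^2)}$, that $\det D=\varepsilon$;
\item for $R_{\Gamma_1(N)}$, that $t=1+\det D$ on $I_N$, which says that $D|_{I_N}$ is the sum of $1$ and a character;
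\item for $R_{\Gamma_0(N)}$, both of these.
\end{itemize}
We also use the auxiliary ring $R_0=R/(t(\tau)-2,\ \det D(\tau)-1)$, which surjects onto $R_{\Gamma_0(N)}$.
\end{definition}

\subsection{The map from $R_\Gamma$ to $\TT_\Gamma$}
The construction is the usual one; compare \cite[Proposition 4.2.4]{WWE} and \cite[\S3.1]{LMP}.

\begin{proposition}\label{prop:map}
There is a surjection $\Phi_\Gamma\colon R_\Gamma\to\TT_\Gamma$ sending $t(\Frob_\ell)$ to $T_\ell$ for all $\ell\nmid Np$.
\end{proposition}

\begin{proof}
Let $\rho=(\rho_f)_f\colon G\to\GL_2(\prod_{f\in\FF_\Gamma}\OO)$. By \ref{Ga} and the Chebotarev density theorem, its trace and determinant lie in $\TT_\Gamma$ and reduce to those of $1\oplus\omega$. The $\TT_\Gamma$-span of $\rho(G)$ is a Cayley--Hamilton representation, and it is finite flat by \ref{Gb}. We obtain a map $R\to\TT_\Gamma$, which factors through $R_\Gamma$ by \ref{Ga} and \ref{Gc}.

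The image contains $T_\ell$ and $\langle\ell\rangle$ for $\ell\nmid Np$, hence all the diamond operators. By Lemma~\ref{lem:reduced}, only $T_p$ remains. Choose Frobenius elements $\phi_\pm\in G_{\Q_p}$ with $\varepsilon(\phi_\pm)=\pm1$. By \ref{Gb} we have $\tr\rho_f(\phi_\pm)=\alpha\pm\chi_f(p)\alpha^{-1}$, so
\[
T_p=\tfrac{1+p}{2}\tr\rho(\phi_+)+\tfrac{1-p}{2}\tr\rho(\phi_-).\qedhere
\]
\end{proof}

\section{Modularity in level \texorpdfstring{$\Gamma_0(N)$}{Gamma0(N)}}\label{sec:prime}

Here we show that $R_0\cong\TT_{\Gamma_0(N)}$. We find one generator of $R_0$ and one relation, and a theta series shows that this relation accounts for all the others.

\subsection{A generator and a relation}
The following lemma is classical; compare \cite[Chapter I]{Mazur}.

\begin{lemma}\label{lem:split}
Let $V$ be an $\F_p[G]$-module with composition factors $1$ and $\omega$. If $V$ is finite flat at $p$ and unramified at $N$, then $V\cong1\oplus\omega$.
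\end{lemma}

\begin{proof}
Suppose that $\omega$ is a submodule. Then $V$ has a Kummer class in $\Q^\times/\Q^{\times p}$. Its valuation is divisible by $p$ at each $\ell\neq p$ because $V$ is unramified there. The same holds at $p$, where the class comes from $H^1_{\mathrm{fppf}}(\Z_p,\mu_p)=\Z_p^\times/\Z_p^{\times p}$. So the class is trivial.

Suppose that $1$ is a submodule. The connected component of the group scheme splits $V|_{G_{\Q_p}}$. So $V$ cuts out an everywhere unramified extension of $\Q(\zeta_p)$ of degree $1$ or $p$, on whose Galois group $G$ acts through $\omega^{-1}$. By Herbrand's theorem \cite[Theorem 6.17]{Washington}, the $\omega^{-1}$-part of the $p$-class group of $\Q(\zeta_p)$ is zero, since $p$ does not divide $B_2=1/6$. Hence $G$ acts on $V$ through a group of order prime to $p$, and $V$ splits.
\end{proof}

Let $\m$ be the maximal ideal of $R_0$, and put $x=\frac12t(\iota\tau)\in R_0$.

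\begin{proposition}\label{prop:generator}
We have $\m=(p,x)$ and $p^sx\in x^2R_0$.
\end{proposition}

\begin{proof}
Let $\rho\colon G\to\EE^\times$ be a finite-flat Cayley--Hamilton representation over $R_0$ inducing $D$. We have $\det D(\iota)=-1$, so the Cayley--Hamilton identity for $\rho(\iota)$ gives $t(\iota)=0$. The idempotents $e=\frac12(1+\rho(\iota))$ and $e'=1-e$ therefore have trace $1$. Taking $y\in e\EE e$ and $z=e'$ in \eqref{eq:CH} gives $y=t(y)e$. Thus $e\EE e=R_0e$, and likewise $e'\EE e'=R_0e'$. We may then write
\[
\rho(g)=\begin{pmatrix}a(g)&b(g)\\c(g)&d(g)\end{pmatrix},\qquad
a(g)=\frac{t(g)+t(\iota g)}{2},\quad d(g)=\frac{t(g)-t(\iota g)}{2},
\]
with $b(g)\in e\EE e'$ and $c(g)\in e'\EE e$. These matrices multiply in the usual way, where the product of off-diagonal entries $b$ and $c$, in either order, is $b\cdot c=t(bc)\in R_0$. In particular, $t=a+d$ and $\det D=ad-b\cdot c$.

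Let $B$ and $C$ be the $R_0$-spans of the $b(g)$ and of the $c(g)$, and let $J$ be the ideal $B\cdot C$. Modulo $\m$ we have $a=1$ and $d=\omega$. Since $b(g)\cdot c(h)=a(gh)-a(g)a(h)$, it follows that $J\subset\m$. The columns $R_0e\oplus C$ and $B\oplus R_0e'$ are $G$-stable submodules of $\EE$.

We claim that $b(\tau)$ generates $B$. If not, Nakayama's lemma gives a nonzero $R_0$-linear map $\varphi\colon B\to\F_p$ that kills $b(\tau)$. On the quotient $V=(B\oplus R_0e')/(\ker\varphi\oplus\m e')$, an element $g$ acts by
\[
\begin{pmatrix}1&\varphi(b(g))\\0&\omega(g)\end{pmatrix}.
\]
The module $V$ is finite flat at $p$. The group $I_N$ acts on it through its pro-$p$ quotient, and $\tau$ acts trivially, so $V$ is unramified at $N$. By Lemma~\ref{lem:split} it splits, necessarily along the eigenlines of $\iota$. These are the coordinate axes, so $\varphi\circ b=0$, a contradiction. The same argument with the other column shows that $c(\tau)$ generates $C$.

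In $R_0$ we have $t(\tau)=2$ and $\det D(\tau)=1$. Hence $a(\tau)=1+x$, $d(\tau)=1-x$ and $b(\tau)\cdot c(\tau)=-x^2$. Therefore $J=(x^2)$, and $a$ and $d$ are characters modulo $x^2$. They are realized on quotients of the two columns, so they are finite flat. Thus $a$ and $d\varepsilon^{-1}$ are, modulo $x^2$, residually trivial characters unramified at $p$. By the Kronecker--Weber theorem they factor through $\Delta$, and they send its generator $\delta$ to $1+x$ and $1-x$.

It follows that $(1+x)^{p^s}\equiv1\bmod x^2$, which is the second assertion. It also follows that $t\equiv1+\omega$ modulo $(p,x)$. By the universal property of $R$, the projection $R\to R_0/(p,x)$ then factors through $\F_p$. So $\m=(p,x)$.
\end{proof}

\subsection{The Eisenstein congruence}
Let $\mathcal{M}$ be a maximal order in the quaternion algebra over $\Q$ ramified at $N$ and $\infty$. Its theta series $\theta=\sum_{\gamma\in\mathcal{M}}q^{\mathrm{nrd}(\gamma)}$ has weight $2$ and level $\Gamma_0(N)$ \cite[\S\S1, 5]{Gross}. We use only that $\theta\in M_2(\Gamma_0(N))$ has constant term $1$.

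\begin{theorem}\label{thm:prime}
The surjection $R_0\to\TT_{\Gamma_0(N)}$ is an isomorphism. In particular, $\dim_{\F_p}R_0/pR_0=r$.
\end{theorem}

\begin{proof}
Write $\TT=\TT_{\Gamma_0(N)}$. By Proposition~\ref{prop:generator}, the map $\Z_p[[X]]\to R_0$ sending $X$ to $x$ is surjective, and its kernel contains a series
\[
P(X)=X\bigl(p^s-Xh(X)\bigr).
\]
Let $F\in\Z_p[X]$ be the characteristic polynomial of $x$ on $\TT$. It is distinguished of degree $r$, so the surjection $\Z_p[[X]]/(F)\to\TT$ is an isomorphism by comparison of ranks. Its roots are the values $x(f)$ for $f\in\FF_{\Gamma_0(N)}$. The value at $E_{2,N}$ is $\frac12(1+\varepsilon(\iota\tau))=0$. So $F=XQ$, where the roots of $Q$ are the values of $x$ at the cusp forms.

As $\TT$ is a direct factor of the Hecke algebra, $Q(x)\in\TT$ acts on $M_2(\Gamma_0(N))$. It kills every cusp form and multiplies $E_{2,N}$ by $Q(0)$. The form $E_{2,N}-\frac{N-1}{24}\theta$ has constant term zero. It is therefore cuspidal, because $E_{2,N}$ is the only Eisenstein series and has nonzero constant term. Hence
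\[
Q(0)\,E_{2,N}=\tfrac{N-1}{24}\,Q(x)\theta .
\]
Comparing coefficients of $q$ gives Mazur's congruence $p^s\mid Q(0)$.

Since $P$ vanishes in $\TT$, we have $p^s-Xh=Qv$ for some $v\in\Z_p[[X]]$. Then $p^s=Q(0)v(0)$, so $v$ is a unit. Thus $(F)=(P)$ already vanishes in $R_0$, and $R_0\to\TT$ is injective.
\end{proof}

\section{Bootstrapping by two inequalities}\label{sec:boot}

We prove Proposition~\ref{propB} in Section~\ref{subsec:count} and Proposition~\ref{propC} in Section~\ref{subsec:red}. The two arguments are independent of each other, and Section~\ref{subsec:end} combines them.

\subsection{Counting eigenforms}\label{subsec:count}
For $\chi\in\hat\Delta$, let $\FF_\chi\subset\FF_{\Gamma_1(N)}$ be the set of eigenforms with Nebentypus $\chi$, and let $r_\chi=\#\FF_\chi$. Thus $r_1=r$.

Let $\OO(\chi)$ be the coefficient module of weight $2$ and character $\chi$. It is free of rank one over $\OO$, and $\Gamma_0(N)$ and the matrices defining the $T_\ell$ act on it through values of $\chi$. The Eichler--Shimura isomorphism \cite[Corollary 7.30]{Wiese} gives an isomorphism of modules for the $T_\ell$, $\ell\neq N$,
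\begin{equation}\label{eq:ES}
H^1(\Gamma_0(N),\OO(\chi))\otimes_\OO\overline{\Q}_p\cong M_2(N,\chi)\oplus S_2(N,\chi).
\end{equation}
Here the antiholomorphic summand has been identified with $S_2(N,\chi)$ by $z\mapsto-\bar z$.

\begin{lemma}\label{lem:count}
For every $\chi\in\hat\Delta$ we have $r_\chi\geq r$.
\end{lemma}

\begin{proof}
Let $H_\chi$ be the localization of $H^1(\Gamma_0(N),\OO(\chi))$ at the ideal generated by $\varpi$ and the $T_\ell-\ell-1$ for $\ell\neq N$. It is a finitely generated $\OO$-module. In \eqref{eq:ES} cusp forms occur twice and Eisenstein series once. So by Section~\ref{subsec:levelN},
\[
\rk_\OO H_1=2r-1,\qquad \rk_\OO H_\chi=2r_\chi-2\quad(\chi\neq1).
\]

The subgroup $\Gamma_0(N)\cap\Gamma_1(4)$ is free and has index $12$, which is prime to $p$. Hence $H^2(\Gamma_0(N),\OO(\chi))=0$. Since $\chi\equiv1\bmod\varpi$, the quotient $\OO(\chi)/\varpi$ is the trivial module $k$. We obtain a Hecke-equivariant exact sequence
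\[
k\longrightarrow H^1(\Gamma_0(N),\OO(\chi))\xrightarrow{\ \varpi\ }H^1(\Gamma_0(N),\OO(\chi))\longrightarrow H^1(\Gamma_0(N),k)\longrightarrow0 .
\]
After localizing, it shows that $H_\chi/\varpi$ does not depend on $\chi$ and that $\dim_kH_\chi[\varpi]\leq1$. For $\chi\neq1$ we conclude that
\[
2r_\chi-2=\dim_kH_\chi/\varpi-\dim_kH_\chi[\varpi]\geq\dim_kH_1/\varpi-1\geq2r-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}]
By Lemma~\ref{lem:reduced} we must show that $\#\FF_\Gamma\geq n_\Gamma r$. For $\Gamma_0(N)$ this is the definition of $r$. For $\Gamma_1(N)$ it is Lemma~\ref{lem:count}, summed over $\chi$.

For level $N^2$, take an unordered pair $\{\chi_1,\chi_2\}$ in $\hat\Delta$, allowing $\chi_1=\chi_2$, and fix an ordering of it. For $f\in\FF_{\chi_2/\chi_1}$, the twist
\[
f\otimes\chi_1=\sum_{N\nmid n}\chi_1(n)a_n(f)q^n
\]
lies in $M_2(N^2,\chi_1\chi_2)$. This is \cite[Lemma 4.3.10]{Miyake} when $\chi_1\neq1$, and for $\chi_1=1$ the twist is $f(z)-a_N(f)f(Nz)$. It is nonzero, is killed by $U_N$, and has $T_\ell$-eigenvalue $\chi_1(\ell)a_\ell(f)\equiv1+\ell$. So it defines an element of $\FF_{\Gamma_1(N^2)}$, and of $\FF_{\Gamma_0(N^2)}$ if $\chi_1\chi_2=1$.

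The Galois representation of $f\otimes\chi_1$ has trace $\chi_1\tr\rho_f$, which equals $\chi_1+\chi_2$ on $I_N$ by \ref{Gc}. Thus the eigenvalues of the twist determine the pair, and then they determine $f$. By Lemma~\ref{lem:count}, each pair contributes at least $r$ eigenforms. There are $p^s(p^s+1)/2$ pairs, and $(p^s+1)/2$ of them satisfy $\chi_1\chi_2=1$.
\end{proof}

\subsection{The reduction to level $\Gamma_0(N)$}\label{subsec:red}
The group $1+\m_R$ is pro-$p$, so it contains a unique square root $u$ of $\det D(\tau)$. Put $w=t(\tau)/u$. Then $R_0=R/(u-1,w-2)$.

\begin{lemma}\label{lem:relations}
In $R/pR$ we have $(u-1)^{p^s}=0$ and $(w-2)^{(p^s+1)/2}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau} we have $u^{2(N-1)}=1$. As $u$ lies in a pro-$p$ group, $u^{p^s}=1$, which gives the first relation.

Let $C_n\in\Z[W]$ be the polynomial with $C_n(Z+Z^{-1})=Z^n+Z^{-n}$. The recursion $t(\tau^{n+1})=t(\tau)t(\tau^n)-u^2t(\tau^{n-1})$ shows that $t(\tau^n)=u^nC_n(w)$. So \eqref{eq:tau} gives $C_N(w)=w$. For $W=Z+Z^{-1}$ we have
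\[
C_N(W)-W=Z^{-N}(Z^{N-1}-1)(Z^{N+1}-1),\qquad W-2=Z^{-1}(Z-1)^2 .
\]
Modulo $p$, these vanish at $Z=1$ to orders exactly $p^s+1$ and $2$. Hence $C_N(W)-W=(W-2)^{(p^s+1)/2}L(W)$ in $\F_p[W]$, with $L(2)\neq0$. Since $w\equiv2\bmod\m_R$, the element $L(w)$ is a unit, and the second relation follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propC}]
If $z^m=0$ in a commutative $\F_p$-algebra $A$, then filtering by powers of $z$ gives $\dim A\leq m\dim A/zA$. The ring $R_\Gamma/(p,u-1,w-2)$ is a quotient of $R_0/pR_0$, so its dimension is at most $r$ by Theorem~\ref{thm:prime}. By Lemma~\ref{lem:relations}, dividing $R_\Gamma/pR_\Gamma$ first by $u-1$ and then by $w-2$ lowers the dimension by factors of at most $p^s$ and $(p^s+1)/2$.

If $\det D=\varepsilon$, then $u=1$ and the first factor can be omitted. If $t=1+\det D$ on $I_N$, then $w-2=u^{-1}(u-1)^2$ and the second factor can be omitted. In each of the four cases, the remaining factors have product $n_\Gamma$.
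\end{proof}

\subsection{Proofs of the main results}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The ring $R_\Gamma$ is $p$-adically complete. So Propositions~\ref{propC} and~\ref{prop:map} give surjections of $\Z_p$-modules
\[
\Z_p^{\,n_\Gamma r}\twoheadrightarrow R_\Gamma\twoheadrightarrow\TT_\Gamma .
\]
By Proposition~\ref{propB}, the target has rank at least $n_\Gamma r$. Hence the composite is an isomorphism, and so is each of the two maps.
\end{proof}

\begin{remark}\label{rem:exhaust}
All the counts in Section~\ref{subsec:count} are therefore exact. In level $N^2$, the twists constructed there exhaust $\FF_\Gamma$, and each pair $\{\chi_1,\chi_2\}$ that occurs does so exactly $r$ times. This recovers the fact, used as an input in \cite{LMP}, that every eigenform in $\FF_\Gamma$ is a twist of one of level $N$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corD}]
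For $\Gamma=\Gamma_1(N)$, let $\Lambda=\Z_p[\Delta]$. Its generator $[\delta]$ acts on $\TT_\Gamma$ as $\det D(\tau)=u^2$.

For $\Gamma=\Gamma_0(N^2)$, let $\Lambda=\Z_p[\Delta]^+$, which is generated by $[\delta]+[\delta^{-1}]$. By Remark~\ref{rem:exhaust}, each value of $w=t(\tau)$ on $\FF_\Gamma$ has the form $\chi(\delta)+\chi(\delta)^{-1}$ with $\chi\in\hat\Delta$. As $\TT_\Gamma$ is reduced, $[\delta]+[\delta^{-1}]\mapsto t(\tau)$ defines a homomorphism $\Lambda\to\TT_\Gamma$. This is the action by traces of inertia.

In both cases $\Lambda$ is local and $\Z_p$-free of rank $n_\Gamma$, and $\m_\Lambda\TT_\Gamma$ contains $p$, $u-1$ and $w-2$. So $\TT_\Gamma/\m_\Lambda\TT_\Gamma$ is a quotient of $R_0/pR_0$. Nakayama's lemma gives a surjection $\Lambda^r\to\TT_\Gamma$, and it is an isomorphism because both sides have rank $n_\Gamma r$.
\end{proof}

\end{document}
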